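# A Short Proof of the Degree Formula for Elementary Birational Mappings

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $f$ be a birational self-map of $\mathbf P^d$, $d\ge2$, and write $d_n=\deg(f^n)$. Since $d_{m+n}\le d_md_n$, the dynamical degree
$$\delta(f)=\lim_{n\to\infty}d_n^{1/n}=\inf_{n\ge1}d_n^{1/n}\tag{0.1}$$
exists. It is usually hard to compute, because the coordinates of the iterates acquire common factors.

Bedford and Kim [BK1] computed $\delta$ for the *elementary* maps. These have the form $f=L\circ J$, where $L$ is linear and $J$ inverts each coordinate. Such a map collapses each coordinate hyperplane to a point. The orbit of this point is required either to avoid the coordinate hyperplanes or to meet them first at one of the vertices $e_j=[0:\dots:1:\dots:0]$. Their theorem says that blowing up the finite orbits makes $f$ 1-regular, that the action on $H^{1,1}$ has an explicit characteristic polynomial $\chi$, and that $\delta(f)$ is the largest real zero of $\chi$. We state it in full as Theorem 1.1.

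The proof in [BK1] uses a regularity criterion for pull-backs of currents, coordinate calculations on the blow-up, a cofactor expansion of a block matrix, and an argument with closed subgroups of a torus. Here we prove the whole theorem without these steps.

The idea is to declare that $J$ fixes each vertex. Then $f$ becomes an injective point map $g$, and $f$ is elementary exactly when $g$ can be iterated forever on every vertex. Let $w_k$ be the number of vertices which $g^k$ sends to vertices. By reflecting the exponents of a polynomial, we will find that
$$d_{n+1}=d\,d_n-\sum_{k=1}^n w_k\,(d_{n+1-k}-d_{n-k}).\tag{0.2}$$
The formula for $\delta$ follows by summing this recurrence, with no blow-ups or matrices. The same reflection gives 1-regularity when it is applied to a projective embedding of the blow-up.

The closest earlier argument is that of Anglès d'Auriac, Maillard and Viallet [AMV]. For a particular family of matrix inversion maps, they follow multiplicities of hypersurfaces along singular orbits and obtain a system of linear recurrences. Alonso, Suris and Wei [ASW] give a general algorithm of this kind, using indices defined by blow-ups. Halburd's counting method [H], extended to higher dimension by Takenawa [T], also produces systems of degree relations. Our Lemma 2.1 is a rewriting of the classical Cremona rule for degrees and multiplicities (see [DO]), and we claim no novelty for its proof by monomials (compare [LU], [Du]). Power series equations for $\delta$ appear, for other maps, in [BDJ]. What we add is the map $g$, which reduces the system of recurrences to the single equation (0.2) for all orbit structures at once, and the short deductions of the three parts of the theorem. We do not treat the non-elementary maps of [BK1, §8] and [BK2].

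In §1 we state the theorem and express $\chi$ through the numbers $w_k$. In §2 we prove (0.2) and determine $\delta$. In §3 we prove 1-regularity, and in §4 we draw some comparison results. The Appendix identifies $\chi$ as the characteristic polynomial.

## §1. Elementary Mappings and Return Numbers

Let $U=\{[z_0:\dots:z_d]:z_0\cdots z_d\ne0\}$ and $E=\{e_0,\dots,e_d\}$. The map $J[z]=[z_0^{-1}:\dots:z_d^{-1}]$ is a biholomorphic involution of $U$. Fix an invertible linear map $L$, and set $f=L\circ J$ and $\alpha_j=Le_j$.

The orbit $\mathcal O_j$ is the sequence $\alpha_j,f\alpha_j,f^2\alpha_j,\dots$, stopped at its first point outside $U$ if there is one. In that case $\mathcal O_j$ is *singular*, and its *length* is its number of terms. The map $f$ is *elementary* if every singular orbit ends in $E$. We assume this from now on.

Extend $J$ to an involution of $U\cup E$ by setting $Je_j=e_j$. We obtain an injective map
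$$g:U\cup E\to\mathbf P^d,\qquad g=f\ \text{ on }U,\qquad ge_j=\alpha_j .$$
Thus $\mathcal O_j$ is the trajectory $ge_j,g^2e_j,\dots$, up to its first return to $E$. The set $\mathcal O=\bigcup_j\mathcal O_j$ lies in $U\cup E$, and $g\mathcal O\subset\mathcal O$. A point of $\mathcal O$ occurs in only one orbit, and only once, since by injectivity we may trace it backward to the vertex where that orbit began.

Say that $\mathcal O_j$ *follows* $\mathcal O_i$ if $\mathcal O_i$ ends at $e_j$. Each singular orbit has one follower, and each orbit follows at most one orbit. So the singular orbits split into cycles, called *closed lists*, and maximal chains, called *open lists*. The last orbit of an open list is followed by a nonsingular orbit.

Let $\mathcal L$ be a list whose orbits have lengths $N_1,\dots,N_\ell$, in this order, and let $N=N_1+\dots+N_\ell$. Put
$$N(i,r)=N_i+N_{i+1}+\dots+N_{i+r-1},\qquad 1\le i\le\ell .$$
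For an open list we take $1\le r\le\ell-i+1$. For a closed list we take $1\le r\le\ell$ and read subscripts modulo $\ell$. Define
$$S_{\mathcal L}(x)=\sum_{i,r}x^{N-N(i,r)},\qquad 
T_{\mathcal L}(x)=\begin{cases}x^N&\text{if $\mathcal L$ is open,}\\ x^N-1&\text{if $\mathcal L$ is closed.}\end{cases}$$
These are the polynomials (A.1) and (A.2) of [BK1]; the constant terms written there are our terms with $r=\ell$. Finally, define the monic polynomials
$$T=\prod_{\mathcal L}T_{\mathcal L},\qquad 
\chi=(x-d)\,T+(x-1)\sum_{\mathcal L}S_{\mathcal L}\prod_{\mathcal L'\ne\mathcal L}T_{\mathcal L'} .$$

The following statement collects the regularization of [BK1, §4] and Theorems 2.1, 4.1, 4.2 and A.1 of that paper, as they apply to elementary maps.

**Theorem 1.1** (Bedford–Kim). *Let $f$ be elementary. Let $\pi:X\to\mathbf P^d$ be the blow-up of the points of its singular orbits, and let $f_X=\pi^{-1}\circ f\circ\pi$.*

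*(a) $\delta(f)$ is a zero of $\chi$, and no zero of $\chi$ has larger modulus. In particular, $\delta(f)$ is the largest real zero of $\chi$, and it is determined by $d$ and the lengths in the open and closed lists. If there is a singular orbit, then $\delta(f)<d$.*

*(b) $f_X$ is 1-regular: $(f_X^n)^*=(f_X^*)^n$ on $H^{1,1}(X)$ for all $n\ge0$.*

*(c) $\chi$ is the characteristic polynomial of $f_X^*$.*

The lists will enter through the *return numbers* and their generating function:
$$w_k=\#\{j: g^ke_j\in E\},\qquad W(x)=\sum_{k\ge1}w_kx^{-k}\quad(|x|>1).$$

**Lemma 1.2.** *We have $W=\sum_{\mathcal L}S_{\mathcal L}/T_{\mathcal L}$. Thus $TW$ is a polynomial, and*
$$\chi=T\cdot\bigl(x-d+(x-1)W\bigr).\tag{1.1}$$

*Proof.* If $\mathcal O_j$ is nonsingular, then $e_j$ never returns to $E$. If $\mathcal O_j$ is the $i$th orbit of an open list, then $e_j$ returns exactly at the times $N(i,r)$. For a closed list these times repeat with period $N$. So an open list contributes $\sum_{i,r}x^{-N(i,r)}$ to $W$, and a closed list contributes the corresponding sum divided by $1-x^{-N}$. In both cases this is $S_{\mathcal L}/T_{\mathcal L}$. QED

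## §2. The Degree Recurrence

A rational map $\varphi$ from $\mathbf P^d$ to a projective space has a *reduced lift* $F$: a vector of homogeneous polynomials of one degree $m$, without common factor. Let $\mu(p)$ be the least order of vanishing at $p$ of the components of $F$. It is zero wherever $\varphi$ is holomorphic. We call $(m,\mu)$ the *data* of $\varphi$, and we write $\mathbf 1_E$ for the indicator function of $E$.

**Lemma 2.1.** *If $\varphi$ has data $(m,\mu)$, then the data $(m',\mu')$ of $\varphi\circ f$ satisfy*
$$m'=d\,m-\sum_{j=0}^d\mu(\alpha_j),\tag{2.1}$$
$$\mu'(p)=\mu(gp)+(m'-m)\,\mathbf 1_E(p)\qquad(p\in U\cup E).\tag{2.2}$$

*Proof.* Write $F(Lz)=\sum_a v_az^a$ with nonzero vector coefficients $v_a$. Let $c_j$ be the greatest exponent of $z_j$ that occurs. The least is $0$, because $F\circ L$ is reduced. In the chart $z_j=1$, centered at $e_j$, the monomials $z^a$ remain distinct and have degree $m-a_j$. Hence
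$$\mu(\alpha_j)=m-c_j .\tag{2.3}$$
Now consider
$$F'(z)=z^c\,F\bigl(L(z_0^{-1},\dots,z_d^{-1})\bigr)=\sum_a v_az^{c-a}.$$
This is a polynomial lift of $\varphi\circ f$, and the exponent of $z_j$ in it again has least value $0$ and greatest value $c_j$. On $U$ the factor $z^c$ has no zeros and $f$ is locally biholomorphic, so $F'$ has order $\mu(fp)$ at each $p\in U$. In particular, $F'$ does not vanish on any hypersurface that meets $U$. Since no $z_j$ divides $F'$, this lift is reduced.

We have just seen (2.2) for $p\in U$. The degree of $F'$ is $m'=\sum_jc_j-m$, which gives (2.1) by (2.3). The reasoning that gave (2.3), applied to $F'$, gives $\mu'(e_j)=m'-c_j=\mu(\alpha_j)+m'-m$. This is (2.2) for $p=e_j$. QED

**Theorem 2.2.** *The recurrence (0.2) holds for all $n\ge0$. For $|x|>\delta(f)$, the series $D(x)=\sum_{n\ge0}d_nx^{-n}$ satisfies*
$$\bigl(x-d+(x-1)W\bigr)\,D=x\,(1+W).\tag{2.4}$$

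*Proof.* Let $(d_n,\mu_n)$ be the data of $f^n$, so that $d_0=1$ and $\mu_0=0$. Applying (2.2) $n$ times along the trajectory of $\alpha_j=ge_j$ gives
$$\mu_n(\alpha_j)=\sum_{k=1}^n(d_{n+1-k}-d_{n-k})\,\mathbf 1_E(g^ke_j).$$
Summing over $j$ and substituting into (2.1) gives (0.2). Now multiply (0.2) by $x^{-n}$ and sum over $n\ge0$. The series converge absolutely for $|x|>\delta(f)\ge1$, and we obtain
$$x(D-1)=d\,D-W\cdot\bigl((x-1)D-x\bigr),$$
which is (2.4). QED

*Proof of Theorem 1.1(a).* Write $\delta=\delta(f)$. By Lemma 1.2 and (2.4), the product $\chi D=x(T+TW)$ is a polynomial. By (0.1) we have $d_n\ge\delta^n$, so $D(x)\to\infty$ as $x$ decreases to $\delta$. Therefore $\chi(\delta)=0$.

Suppose that $\chi(x)=0$ and $|x|>\delta$. Since $T(x)\ne0$ for $|x|>1$, we have $x-d+(x-1)W(x)=0$ by (1.1). Then (2.4) gives $W(x)=-1$, and these two equations imply $d=1$, a contradiction.

If there is a singular orbit, then $W>0$ on $(1,\infty)$. By (1.1), $\chi(x)>0$ for $x\ge d$, so $\delta<d$. QED

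## §3. 1-Regularity

Let $Z$ be the union of the singular orbits, and let $Y=\mathcal O-Z$ be the union of the nonsingular ones. Then $Y\subset U$ and $gY\subset Y$. Let $V$ be the space of complex functions on $\mathcal O$ that vanish on $Y$.

The pull-back $H$ of the hyperplane class and the exceptional fibers $\mathcal F_p$, $p\in Z$, form a basis of $H^{1,1}(X)=\mathrm{Pic}(X)\otimes\mathbf C$. We identify this space with $\mathbf C\oplus V$ by
$$(m,\mu)\ \longleftrightarrow\ mH-\sum_{p\in Z}\mu(p)\,\mathcal F_p .$$
If $\mu$ vanishes on $Y$, then so does the function $\mu'$ in (2.2). Thus (2.1) and (2.2) define a linear map $M:(m,\mu)\mapsto(m',\mu')$ of $H^{1,1}(X)$.

Recall that a rational map from $X$ pulls back a divisor class in the usual way off its indeterminacy locus, and that the result extends uniquely across this locus, which has codimension at least two. Let $\varphi:\mathbf P^d\dashrightarrow\mathbf P^s$ have data $(m,\mu)$, and let $\mathcal H$ be the hyperplane class of $\mathbf P^s$. The components of a reduced lift give sections of $mH$ on $X$, whose common divisor is $\sum_{p\in Z}\mu(p)\mathcal F_p$. Hence
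$$(\varphi\circ\pi)^*\mathcal H=mH-\sum_{p\in Z}\mu(p)\,\mathcal F_p .\tag{3.1}$$

*Proof of Theorem 1.1(b).* Let $A=\iota^*\mathcal H$, where $\iota:X\to\mathbf P^s$ is an embedding, and set $\varphi=\iota\circ\pi^{-1}$. This map is holomorphic off $Z$, so its data, restricted to $\mathcal O$, lie in $\mathbf C\oplus V$. By (3.1) they represent the class $A$. By Lemma 2.1 and induction, the restricted data of $\varphi\circ f^n$ represent $M^nA$. Since $\iota$ is holomorphic, (3.1) gives
$$(f_X^n)^*A=(\iota\circ f_X^n)^*\mathcal H=(\varphi\circ f^n\circ\pi)^*\mathcal H=M^nA .$$
Very ample classes span $H^{1,1}(X)$, so $(f_X^n)^*=M^n$ for all $n$. In particular $f_X^*=M$, and $f_X$ is 1-regular. QED

Evaluating $M$ on the basis recovers the formulas (4.1–3) of [BK1]. With $\Omega=E\cap Z$, and for $q\in Z\cap U$ and $\alpha_j\in Z$, they read
$$f_X^*H=dH-(d-1)\sum_{p\in\Omega}\mathcal F_p,\qquad 
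f_X^*\mathcal F_{fq}=\mathcal F_q,\qquad 
f_X^*\mathcal F_{\alpha_j}=H-\sum_{p\in\Omega-\{e_j\}}\mathcal F_p .$$

## §4. Comparison Results

This section is not needed for Theorem 1.1. It shows that several of the comparison theorems of [BK1, §5] are cases of one statement.

**Theorem 4.1.** *Let $f$ and $\hat f$ be elementary maps of $\mathbf P^d$, with return series $W$ and $\hat W$. If $W\le\hat W$ on $(1,\infty)$, then $\delta(\hat f)\le\delta(f)$. The inequality is strict if $W<\hat W$ on $(1,\infty)$ and $\delta(f)>1$.*

*Proof.* The monic polynomial $\chi$ is positive for $x>\delta(f)$. By (1.1), so is $x-d+(x-1)W$, and hence so is $\hat\chi$. Under the additional hypotheses, $\hat\chi$ is also positive at $x=\delta(f)$. Now apply Theorem 1.1(a) to $\hat f$. QED

Shortening an orbit, adding a list, and closing an open list each increase $W$ strictly. This gives Theorems 5.1, 5.3 and 5.5 of [BK1].

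A closed list of $n$ orbits of length one contributes $n/(x-1)$ to $W$, and so do $n$ closed lists consisting of one such orbit each. By (2.4), these two structures give the same degrees. The inequality in [BK1, Theorem 5.6], stated there as strict for $n\ge4$, is therefore always an equality.

**Example 4.2.** Let $d=2$, and suppose that there is a single list, which is closed and consists of one orbit of length $2$. This is the situation of [BK1, Example 7.2]. Here $w_k$ is $1$ for even $k$ and $0$ for odd $k$. The recurrence (0.2) gives the degrees $1,2,4,7,12,20,\dots$. We have $W=1/(x^2-1)$, so $\chi=(x-1)(x^2-x-1)$ and $\delta=(1+\sqrt5)/2$.

## Appendix: The Characteristic Polynomial

*Proof of Theorem 1.1(c).* Define an operator $G$, a linear form $\lambda$ and a vector $\varepsilon$ on the space $V$ of §3 by
$$G\mu=\mu\circ g,\qquad \lambda(\mu)=\sum_j\mu(\alpha_j),\qquad \varepsilon=\mathbf 1_E|_{\mathcal O}.$$
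The operator $G$ has one block for each list. This block is a cyclic permutation of the $N$ points of a closed list, or a nilpotent shift of the $N$ points of an open list. Hence $\det(x-G)=T(x)$. Also $\lambda G^{k-1}\varepsilon=w_k$, so $\lambda(x-G)^{-1}\varepsilon=W(x)$ for $|x|>1$.

Write $f_X^*=M$ in block form using (2.1) and (2.2), and subtract $\varepsilon$ times the first row from the second block row. (This row operation is the one used in [BK1].) We get
$$\det(x-M)=\det\begin{pmatrix}x-d&\lambda\\(1-d)\varepsilon&x-G+\varepsilon\lambda\end{pmatrix}
=\det\begin{pmatrix}x-d&\lambda\\(1-x)\varepsilon&x-G\end{pmatrix}.$$
Taking the Schur complement of $x-G$, we find for $|x|>1$ that
$$\det(x-M)=T(x)\bigl(x-d+(x-1)W(x)\bigr).$$
By (1.1), this is $\chi(x)$. QED

## References

[AMV] J.-Ch. Anglès d'Auriac, J.-M. Maillard and C.-M. Viallet, On the complexity of some birational transformations, J. Phys. A 39 (2006), 3641–3654.

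[ASW] J. Alonso, Yu. B. Suris and K. Wei, Dynamical degrees of birational maps from indices of polynomials with respect to blow-ups, I and II, arXiv:2303.15864 and arXiv:2307.09939.

[BDJ] J. Bell, J. Diller and M. Jonsson, A transcendental dynamical degree, Acta Math. 225 (2020), 193–225.

[BK1] E. Bedford and K. Kim, On the degree growth of birational mappings in higher dimension, J. Geom. Anal. 14 (2004), 567–596. Statements and numbering are quoted from arXiv:math/0406621.

[BK2] E. Bedford and K. Kim, Periodicities in linear fractional recurrences: degree growth of birational surface maps, Michigan Math. J. 54 (2006), 647–670.

[DO] I. Dolgachev and D. Ortland, Point sets in projective spaces and theta functions, Astérisque 165 (1988).

[Du] M. Dumnicki, Regularity and non-emptyness of linear systems in $\mathbb P^n$, arXiv:0802.0925.

[H] R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. R. Soc. A 473 (2017), 20160831.

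[LU] A. Laface and L. Ugaglia, On a class of special linear systems of $\mathbb P^3$, Trans. Amer. Math. Soc. 358 (2006), 5485–5500.

[T] T. Takenawa, Degree growth, orbit graphs, and functoriality for birational dynamical systems, arXiv:2606.29274.
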